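\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Rw}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\Ld}{L^2_{\mathrm{div}}}
\newcommand{\Hd}{H^1_{\mathrm{div}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Relaxation and scattering for the Vlasov-Navier-Stokes system\\ with reflecting walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

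\begin{document}
\maketitle

\begin{abstract}
We describe the large time behavior of weak solutions to the Vlasov-Navier-Stokes system in a smooth bounded domain of $\R^3$, convex or not. The wall may absorb the particles or reflect them elastically, for instance specularly. Solutions of any size obey an alternative: either the particle density is at least of order $t^3$ along a sequence of times, or it stays bounded and the solution relaxes exponentially fast to a monokinetic state. Relaxation holds near equilibria of arbitrary mass and for dilute sprays in arbitrarily large Leray flows, and it is an open property. We also determine how it takes place. Once centered and rescaled in velocity, the distribution function converges strongly. If some particles remain, the decay rate is either the friction rate or an eigenvalue of a Stokes problem weighted by the final density. The proofs rest on a comparison principle in a moving frame and use no regularity of the billiard flow.
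\end{abstract}

\section{Introduction}

In a smooth, bounded and connected open set $\Omega\subset\R^3$, a cloud of small particles carried by a viscous incompressible fluid is governed by the Vlasov-Navier-Stokes system
\begin{align}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p&=j-\rho u,\qquad \dv u=0,\label{NS}\\
\partial_tf+v\cdot\nabla_xf+\dv_v((u-v)f)&=0,\label{Vl}
\end{align}
where
\[
\rho(t,x):=\int_{\R^3}f\dd v,\qquad j(t,x):=\int_{\R^3}vf\dd v .
\]
Here $f(t,x,v)$ is the distribution function of the particles, and $u(t,x)$ and $p(t,x)$ are the velocity and pressure of the fluid. The two phases exchange momentum by friction, and the fluid sticks to the wall: $u=0$ on $\partial\Omega$.

Global weak solutions are known on the torus \cite{BDGM}, and in bounded domains with a specular wall \cite{ABdM,Yu} or an absorbing one \cite{BGM}. Friction draws the velocities of the particles together, so $f(t)$ is expected to approach a Dirac mass in velocity. In dimension three this has been proved for small data on the torus \cite{HMM}, in the whole space \cite{HK,Dan}, and by Ertzbischoff, Han-Kwan and Moussa \cite{EHM} in a bounded domain with an absorbing wall. For a wall that returns the particles to the fluid, the setting of Hamdache's early work \cite{Ham}, we know of no such result, even for small data.

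\medskip
\noindent\textbf{Main contribution of this paper.} We prove monokinetic relaxation for a class of walls that includes specular reflection, without any geometric assumption on $\Omega$. We characterize the relaxing solutions among weak solutions of any size, and we show that neither the fluid velocity nor the particle mass has to be small. Finally, we identify the exact decay rate and the limiting shape of the velocity distribution. To our knowledge, these last results are new for the absorbing wall as well.

\subsection{Notations and definitions}

Let $\Oo:=\Omega\times\R^3$, let $n$ be the outer unit normal, and set
\[
\Sigma^\pm:=\{(x,v)\in\partial\Omega\times\R^3:\ \pm v\cdot n(x)>0\}.
\]
The traces of $f$ on $\Sigma^\pm$ are written $\gamma_\pm f$ (see Appendix \ref{app:trace}). The spaces $\Ld$ and $\Hd$ are the closures in $L^2$ and $H^1$ of the divergence-free test fields on $\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. In $\|\nabla u\|_\infty$, matrices carry the operator norm.

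\begin{definition}[Wall law]\label{def:wall}
A wall law is an operator of the form
\[
\Rw h(x,v)=\int h(x,|v|\omega)\,k(x,v,\mathrm d\omega),\qquad (x,v)\in\Sigma^-,
\]
where $k(x,v,\cdot)$ is a nonnegative measure of mass at most $1$ on $\{\omega\in\mathbb S^2:\omega\cdot n(x)>0\}$, depending measurably on $(x,v)$. We require that the wall creates no mass: for every Borel function $h\ge0$,
\begin{equation}\label{flux}
\int_{\Sigma^-}\Rw h\,|v\cdot n|\dd S\dd v\le\int_{\Sigma^+}h\,|v\cdot n|\dd S\dd v .
\end{equation}
\end{definition}

The definition covers absorption ($k=0$), specular reflection $\Rw h(x,v)=h(x,v-2(v\cdot n)n)$, bounce-back, and the cosine law $k=\pi^{-1}(\omega\cdot n)_+\mathrm d\omega$. It also covers their mixtures, with weights depending on $x$ and $|v|$. A wall law is fixed from now on.

We also fix $q>7$ and set
\[
N_q(f):=\|(1+|v|)^qf\|_{L^\infty},\qquad H_\theta(v):=\theta^{-3}(1+|v|/\theta)^{-q}\quad(\theta>0).
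\]
Initial data always satisfy $u_0\in\Ld$, $f_0\ge0$ and $N_q(f_0)<\infty$. The mass $\mathfrak m:=\int_\Oo f_0$ is arbitrary. The Brinkman force, the energy and the dissipation are
\[
F:=j-\rho u,\qquad \E:=\frac12\|u\|_2^2+\frac12\int_\Oo f|v|^2,\qquad \D:=\|\nabla u\|_2^2+\int_\Oo f|v-u|^2 .
\]

\begin{definition}[Weak solution]\label{def:weak}
A weak solution is a pair $(u,f)$ with the following properties.
\begin{itemize}
\item The field $u\in L^2_{\rm loc}(\R_+;\Hd)$ is weakly continuous with values in $\Ld$. The function $f\ge0$ belongs to $L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty(\Oo))$, and $F\in L^2_{\rm loc}(\R_+;(\Hd)')$.
\item Equations \eqref{NS}--\eqref{Vl} hold in the sense of distributions with data $(u_0,f_0)$, and $\gamma_-f=\Rw\gamma_+f$.
\item For $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{gather}
\frac12\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\le\frac12\|u(s)\|_2^2+\int_s^t\langle F,u\rangle,\label{enfl}\\
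\E(t)+\int_s^t\D\le\E(s).\label{en}
\end{gather}
Such times $s$ are called \emph{good}.
\end{itemize}
\end{definition}

This is the notion used in \cite{EHM}, with a more general wall. Our results apply to every weak solution, however it was constructed, and do not rely on uniqueness. We do not discuss existence here.

Constants $C$ depend only on $\Omega$ and $q$ unless we say otherwise. The symbol $O(\cdot)$ refers to $t\to\infty$, and its constant may depend on the solution.

\subsection{No wall, absorbing walls and reflecting walls}

\textbullet\ \ On the torus, Choi and Kwon \cite{CK} observed that a bound on $\rho$, uniform in time, forces exponential decay. Han-Kwan, Moussa and Moyano \cite{HMM} obtained this bound for small data. Their tool is the change of variable that sends the velocity at time $t$ to the initial velocity, which is admissible when $\int\|\nabla u\|_\infty\dd t$ is small. Results that remain meaningful for nearly monokinetic data were later obtained, without boundary, in \cite{Dan,BEH,Lem}. On the two-dimensional torus, Danchin and Shou \cite{DS} proved algebraic decay for large data, and exponential decay when only $f_0$ is small.

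\textbullet\ \ If the wall absorbs, a particle that is still in $\Omega$ has never touched it, so the same change of variable applies. In this way \cite{EHM} proves exponential decay at some unspecified rate, and weak convergence of $\rho(t)$, when $\|\nabla u_0\|_2$ is small and $\E(0)$ is small in terms of $N_q(f_0)$. Absorption combined with a through-flow or with gravity is studied in \cite{GHM,Ert}.

\textbullet\ \ For specular reflection, Hamdache \cite{Ham} studied limits of time translates for the Vlasov-Stokes system, along subsequences. The change of variable is no longer available. It is singular along grazing trajectories and need not be injective, and for the cosine law it is not even defined. Since reflection preserves $|v|$, one may try to bound $f$ by a function of $|v|$. This only gives
\[
\rho(t)\lesssim\Big(1+\int_0^te^\tau\|u(\tau)\|_\infty\dd\tau\Big)^3,
\]
which is unbounded unless the fluid decays faster than $e^{-t}$. Proposition \ref{prop:attained} below shows that it typically decays more slowly.

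\subsection{Main results}

Our first result involves no smallness assumption.

\begin{theorem}\label{th:alt}
For any weak solution, the following properties are equivalent:
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\ \mathfrak m^2\,t^{-3}\|\rho(t)\|_\infty<13^{-3}$;
\item[(ii)] $\rho\in L^\infty(\R_+\times\Omega)$;
\item[(iii)] $\nabla u\in L^1(T,\infty;L^\infty(\Omega))$ for some $T\geq0$.
\end{enumerate}
When they hold, we say that the solution \emph{relaxes}. In that case there are $\lambda>0$, $\rho^\infty\in L^\infty(\Omega)$, $g^\infty\in L^1\cap L^\infty(\Oo)$, and a vector field $w(t,x)$, defined for large $t$ and vanishing on $\partial\Omega$, such that
\begin{equation}\label{decay}
\E(t)^{1/2}+\|u(t)\|_{H^1}+\|w(t)\|_{W^{1,\infty}}+\|\rho(t)-\rho^\infty\|_{H^{-1}}=O(e^{-\lambda t}).
\end{equation}
Moreover, for all $1\le p<\infty$,
\begin{equation}\label{scat}
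e^{-3t}f\big(t,x,w(t,x)+e^{-t}\xi\big)\longrightarrow g^\infty(x,\xi)\quad\text{in }L^p(\Oo),
\end{equation}
and $\rho(t)\to\rho^\infty=\int g^\infty\dd\xi$ in $L^p(\Omega)$.
\end{theorem}

In particular, a relaxing solution satisfies $f(t)\rightharpoonup\rho^\infty\otimes\delta_{v=0}$. The next theorem shows that there are many such solutions.

\begin{theorem}\label{th:data}
\begin{enumerate}
\item[(a)] \emph{Arbitrary mass.} For every $K\ge1$ there are $\eps_K,c_K>0$ with the following property. If $f_0\le KH_\theta$ for some $\theta\in(0,1]$ and $\E(0)+\|\nabla u_0\|_2^2\le\eps_K$, then every weak solution relaxes, with $\rho\le CK$ and $\E(t)\le\E(0)e^{-c_Kt}$.
\item[(b)] \emph{Arbitrary fluid velocity.} For every $R>0$ there is $\eta_R>0$ such that every weak solution with $\|u_0\|_2\le R$ and $N_q(f_0)\le\eta_R$ relaxes.
\item[(c)] \emph{Openness.} Let $(u,f)$ be a relaxing solution. Let $(u^n,f^n)$ be weak solutions such that $\|u_0^n\|_2+N_q(f^n_0)$ is bounded and $u^n\to u$ in $L^2_{\rm loc}(\R_+;L^2)$. Then $(u^n,f^n)$ relaxes for all large $n$.
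\end{enumerate}
\end{theorem}

\begin{remark}
By interpolation, $\mathfrak m\le CN_q(f_0)^{2/5}\E(0)^{3/5}$. For a fixed value of $N_q(f_0)$, small energy therefore means small mass. The constants in (a) do not depend on $\theta$, so (a) applies to cold sprays near $\bar\rho\otimes\delta_{v=0}$ for every bounded profile $\bar\rho$. In (b), the fluid may be singular for a while.
\end{remark}

We turn to the rate. Given $\bar\rho\in L^\infty(\Omega)$ with $\bar\rho\ge0$, let $\Sp(\bar\rho)$ be the set of $\mu\in(0,1)$ for which
\begin{equation}\label{eig}
-\Delta\phi+\nabla\pi=\mu\Big(1+\frac{\bar\rho}{1-\mu}\Big)\phi,\qquad\phi\in\Hd,
\end{equation}
has a nonzero solution. We shall see that $\Sp(\bar\rho)$ can accumulate only at $1$, and that it is not empty if $\bar\rho\neq0$.

\begin{theorem}\label{th:rate}
Consider a relaxing solution with $\rho^\infty\ne0$. Then
\[
\mu:=\lim_{t\to\infty}\frac{-\log\E(t)}{2t}\quad\text{exists and belongs to}\quad\Sp(\rho^\infty)\cup\{1\}.
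\]
If $\mu<1$, there are $\sigma>\mu$ and a nonzero solution $\phi$ of \eqref{eig} with $\bar\rho=\rho^\infty$ such that, in $L^2(\Omega)$,
\begin{equation}\label{expansion}
u(t)=e^{-\mu t}\phi+O(e^{-\sigma t}),\qquad w(t)=\frac{e^{-\mu t}}{1-\mu}\,\phi+O(e^{-\sigma t}).
\end{equation}
In that case,
\[
e^{2\mu t}\E(t)\longrightarrow\frac12\int_\Omega\Big(1+\frac{\rho^\infty}{(1-\mu)^2}\Big)|\phi|^2\dd x .
\]
\end{theorem}

The rate is thus selected by the final density, which is itself produced by the whole nonlinear evolution. For the Navier-Stokes equations alone, the quantization of decay rates is due to Foias and Saut \cite{FS}. Our last result shows that the lowest eigenvalue governs typical perturbations of every profile.

\begin{proposition}\label{prop:attained}
Let $\bar\rho\in L^\infty(\Omega)$ be nonnegative and nonzero, and let $\bar\mu:=\min\Sp(\bar\rho)$. Let $\bar u\in\Hd$ be not $L^2$-orthogonal to the space of solutions of \eqref{eig} with $\mu=\bar\mu$. Let $h$ be an even probability density on $\R^3$ with $N_q(h)<\infty$. For small $\eps>0$, any weak solution with data
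\[
u_0=\eps\bar u,\qquad f_0(x,v)=\bar\rho(x)\,\eps^{-3}h(v/\eps)
\]
relaxes. As $\eps\to0$, its final density tends to $\bar\rho$ in $H^{-1}$ and its rate $\mu$ tends to $\bar\mu<1$.
\end{proposition}

\begin{remark}
We do not decide whether every weak solution relaxes. Theorem \ref{th:alt} only says how fast the density must grow if one does not. Walls that change the speed of the particles, such as thermal or inelastic walls, are not covered. The condition $q>7$ is stronger than the pointwise decay assumed in \cite{EHM}, and we have not tried to optimize it.
\end{remark}

\noindent\textbf{Strategy and outline of the paper.} The main idea is to measure velocities relative to the solution $w$ of
\[
\partial_tw+(w\cdot\nabla)w+w=u,\qquad w|_{\partial\Omega}=0 .
\]
Between two impacts, $|v-w(t,x)|$ decays like $e^{-t}$, however slowly $u$ decays, provided that $\int\|\nabla u\|_\infty\dd t$ is small. At an impact it does not change, because $w$ vanishes on the wall. Functions of $|v-w|$ therefore provide upper bounds for $f$ under every wall law. The graph of $w$ is a slow manifold, as in the theory of inertial particles in a prescribed flow \cite{RJM,HS}. Its equation is that of a single phase in the multiphasic approach of \cite{BEH,Lem}. What we add is its use in a comparison principle up to the wall.

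Section \ref{sec:energy} gives the conditional decay of the energy. Section \ref{sec:kin} contains the comparison principle and the moving frame, and Section \ref{sec:fluid} the estimates on the fluid. In Section \ref{sec:relax} we prove the equivalences of Theorem \ref{th:alt}, and then Theorem \ref{th:data} by a bootstrap modelled on \cite{HMM,EHM}. Section \ref{sec:scat} proves \eqref{scat}, and Section \ref{sec:rate} deals with the rate. The known results that we use are stated in the Appendix.

\section{Energy dissipation and conditional decay}\label{sec:energy}

Throughout, $(u,f)$ is a weak solution. We set $\Lambda(t):=\|\rho(t)\|_\infty$ and $\mathcal E(t):=\sup_{\tau\ge t}\E(\tau)$. The energy inequality \eqref{en} and the Cauchy-Schwarz inequality give
\begin{equation}\label{basic}
\int_t^\infty\D\le\mathcal E(t),\qquad\|F\|_2^2\le\Lambda\D,\qquad\|j\|_2^2\le2\Lambda\E .
\end{equation}
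The next lemma is a version of the observation of \cite{CK}.

\begin{lemma}\label{lem:decay}
Let $\kappa\ge0$ be bounded and measurable, with $\D\ge\kappa\E$ almost everywhere. For every good time $s$ and all $t\geq s$,
\[
\mathcal E(t)\le\E(s)\exp\Big(-\int_s^t\kappa\Big).
\]
One can take $\kappa=(C+\|\rho\|_{3/2})^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{en}, $\E'\le-\kappa\E$ in the sense of distributions. Hence $\E\exp(\int_s^\cdot\kappa)$ agrees almost everywhere with a nonincreasing function. Since $\E(\tau)\le\E(s)$ for $\tau\ge s$, the bound holds for $\E(t)$ at almost every $t$. Since $\E(t)\le\E(\tau)$ for almost every $\tau<t$, it holds for $\E(t)$ at every $t$, and thus for $\mathcal E(t)$.

Next, the Sobolev inequality $\|u\|_6\le\|\nabla u\|_2$ and the Poincar\'e inequality give
\[
\E\le\frac12\|u\|_2^2+\int_\Oo f|v-u|^2+\int_\Omega\rho|u|^2\le(C+\|\rho\|_{3/2})\,\D .\qedhere
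\]
\end{proof}

\section{The particles seen from a moving frame}\label{sec:kin}

We write
\[
\T:=\partial_t+v\cdot\nabla_x+(u-v)\cdot\nabla_v ,
\]
so that the Vlasov equation reads $\T f=3f$. We shall use the standard interpolation inequality, valid for $h\geq0$ and $0\le\ell\le k$:
\begin{equation}\label{interp}
\Big\|\int|v|^\ell h\dd v\Big\|_{\frac{k+3}{\ell+3}}\le C_{k}\|h\|_{L^\infty}^{\frac{k-\ell}{k+3}}\Big(\int_\Oo|v|^kh\Big)^{\frac{\ell+3}{k+3}} .
\end{equation}
It shows that $\rho\in L^\infty_{\rm loc}(\R_+;L^{5/3})$. Hence $\rho|u|$ is integrable on $(0,T)\times\Omega$ for every $T$.

\subsection{A comparison principle}

\begin{lemma}\label{lem:balance}
Assume that, on $[s,t]$, we have $0\le h\le f$, $\T h$ is locally integrable, $\T h\le3h$, and $\gamma_-h\le\Rw\gamma_+h$. Let $\psi=\psi(|v|)\ge0$ be Lipschitz and constant for large $|v|$. Then
\[
\int_\Oo h(t)\psi\le\int_\Oo h(s)\psi+\int_s^t\!\!\int_\Oo h\,(u-v)\cdot\nabla_v\psi .
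\]
\end{lemma}

\begin{proof}
Apply the Green formula \eqref{green} to $\psi_L:=\psi\,\chi(|v|/L)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$. As $\psi_L$ is radial,
\[
\psi_L\gamma_-h\le\Rw(\psi_L\gamma_+h),
\]
so the boundary term is nonpositive by \eqref{flux}. The term containing $\chi'$ is bounded by a multiple of $\int_s^t\int_{|v|\ge L}f(1+|u|)$, which tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $G\ge0$ be bounded and continuous on $[s,T]\times\overline\Oo$, with $\nabla_{x,v}G$ bounded and $\partial_tG$ locally integrable. Assume that $\T G\ge3G$, and that $G$ depends only on $(t,|v|)$ when $x\in\partial\Omega$. If $f(s)\le G(s)$, then $f(t)\le G(t)$ for all $t\in[s,T]$.
\end{proposition}

\begin{proof}
Let $h:=(f-G)_+$. By renormalization (Appendix \ref{app:trace}), $\T h\le3h$ and $\gamma_\pm h=(\gamma_\pm f-G)_+$. On the wall $\Rw G=G\,\Rw1\le G$, so
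\[
\gamma_-f-G\le\Rw(\gamma_+f-G)\le\Rw\gamma_+h .
\]
Thus $\gamma_-h\le\Rw\gamma_+h$, and Lemma \ref{lem:balance} with $\psi=1$ gives $h=0$.
\end{proof}

Taking $h=f$ and $\psi=1$ in Lemma \ref{lem:balance}, and $G=e^{3t}\|f_0\|_{L^\infty}$ in Proposition \ref{prop:comp}, we obtain
\begin{equation}\label{mass}
\int_\Oo f(t)\le\mathfrak m,\qquad\|f(t)\|_{L^\infty}\le e^{3t}\|f_0\|_{L^\infty}.
\end{equation}
Our first nontrivial comparison function needs no regularity of $u$.

\begin{lemma}\label{lem:rest}
Assume that $u\in L^1_{\rm loc}(\R_+;L^\infty)$, and set $b(t):=\int_0^te^{\tau-t}\|u(\tau)\|_\infty\dd\tau$. Then
\begin{align}
N_q(f(t))&\le e^{3t}(1+b(t))^qN_q(f_0),\label{Nq}\\
\|j(t)\|_\infty&\le(b(t)+e^{-t/2})\Lambda(t)+C(1+b(t))^3e^{-t}N_q(f_0).\label{jrough}
\end{align}
\end{lemma}

\begin{proof}
Since $b'=\|u\|_\infty-b$, we have
\[
\T\big(e^t(|v|-b)\big)=e^t\big(u\cdot v/|v|-\|u\|_\infty\big)\le0 .
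\]
Proposition \ref{prop:comp} therefore gives
\[
f\le N_q(f_0)\,e^{3t}\big(1+e^t(|v|-b)_+\big)^{-q},
\]
which implies \eqref{Nq}. To estimate $j$, we split the integral at $|v|=b+e^{-t/2}$. The inner part is at most $(b+e^{-t/2})\Lambda$. The outer part is at most $4\pi N_q(f_0)$ times
\[
e^{(3-q)t}\int_{e^{-t/2}}^\infty r^{-q}(r+b)^3\dd r\le C(1+b)^3e^{(5-q)t/2}\le C(1+b)^3e^{-t}.\qedhere
\]
\end{proof}

\subsection{The moving frame and bounds on moments}

We set $\delta:=1/5$ and extend $u$ by zero outside $\Omega$. Since $u$ vanishes on the wall, its extension has Lipschitz constant $\|\nabla u(t)\|_\infty$, and $\|u\|_\infty\le\operatorname{diam}(\Omega)\|\nabla u\|_\infty$.

\begin{lemma}\label{lem:frame}
Assume that $\int_s^T\|\nabla u\|_\infty\le\delta$, where $s<T\le\infty$. There is a continuous field $w$ on $[s,T)\times\R^3$ that vanishes for $t=s$ and for $x\notin\Omega$, has $\partial_tw\in L^1_{\rm loc}([s,T);L^\infty)$, and satisfies
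\begin{gather}
\partial_tw+(w\cdot\nabla)w+w=u\quad\text{almost everywhere},\label{weq}\\
\|w(t)\|_\infty\le\int_s^te^{\tau-t}\|u\|_\infty\dd\tau,\qquad\|\nabla w(t)\|_\infty\le2\int_s^te^{\tau-t}\|\nabla u\|_\infty\dd\tau.\label{wbound}
\end{gather}
In particular, $\int_s^T\|\nabla w\|_\infty\le2\delta$.
\end{lemma}

\begin{proof}
Let $Y(t,y)$ solve $\ddot Y+\dot Y=u(t,Y)$ with $Y(s)=y$ and $\dot Y(s)=0$. Then
\[
Y(t,y)=y+\int_s^t(1-e^{\tau-t})u(\tau,Y)\dd\tau,\qquad\dot Y(t,y)=\int_s^te^{\tau-t}u(\tau,Y)\dd\tau .
\]
By Gronwall's lemma, $Y(t,\cdot)-\mathrm{Id}$ has Lipschitz constant at most $e^\delta-1<1/4$. Hence $Y(t,\cdot)$ is a homeomorphism of $\R^3$ with Lipschitz constant at most $5/4$, and its inverse has Lipschitz constant at most $4/3$. It fixes every point outside $\Omega$.

Define $w$ by $w(t,Y(t,y)):=\dot Y(t,y)$. The bounds \eqref{wbound} follow from the formula for $\dot Y$, since $\frac54\cdot\frac43\le2$. The field $\dot Y$ is bounded, so the map $(t,y)\mapsto(t,Y(t,y))$ is bi-Lipschitz. The chain rule for Sobolev functions then gives \eqref{weq}, and the bound on $\partial_tw$ follows from this equation.
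\end{proof}

The following estimate replaces the change of variable of \cite{HMM,EHM}.

\begin{proposition}\label{prop:key}
In the setting of Lemma \ref{lem:frame}, assume that $f(s)\le KH_\theta$. For $t\in[s,T)$, set $\theta_t:=\theta e^{s-t}$. Then
\begin{equation}\label{key}
f(t,x,v)\le2^qK\,H_{\theta_t}\big(v-w(t,x)\big).
\end{equation}
Consequently,
\begin{equation}\label{moments}
\Big\|\int_{\R^3}|v-w|^kf(t)\dd v\Big\|_\infty\le CK\theta_t^k,\qquad k=0,1,2 .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{weq} gives
\begin{equation}\label{relative}
\T(v-w)=-(v-w)-\big((v-w)\cdot\nabla\big)w .
\end{equation}
Let $a(t):=\int_s^t\|\nabla w\|_\infty$ and $\zeta:=e^{t-s-a(t)}|v-w|$. By \eqref{relative}, $\T\zeta\le0$. Since $H_\theta$ decreases with $|v|$, the function
\[
G:=Ke^{3(t-s)}\theta^{-3}(1+\zeta/\theta)^{-q}
\]
satisfies $\T G\ge3G$. It equals $KH_\theta$ at time $s$. On the wall it depends only on $(t,|v|)$, because $w=0$ there. Proposition \ref{prop:comp} gives $f\le G$. This implies \eqref{key}, as $e^{a}\le e^{2\delta}\le2$. Integration in $v$ gives \eqref{moments}.
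\end{proof}

\section{Estimates on the fluid velocity}\label{sec:fluid}

Let $A$ be the Stokes operator and $\mathbb P$ the Leray projection. Set $S:=F-(u\cdot\nabla)u$. Whenever $S\in L^1(s,t;L^{3/2})$, testing \eqref{NS} against the eigenfunctions of $A$ gives
\begin{equation}\label{duhamel}
u(t)=e^{-(t-s)A}u(s)+\int_s^te^{-(t-\tau)A}\mathbb PS(\tau)\dd\tau .
\end{equation}

\subsection{Local estimates}

The next proposition extends the local bounds of \cite{EHM} to all wall laws. The $L^1L^\infty$ bound for Leray solutions goes back to \cite{FGT}. We obtain it through Lorentz spaces, following ideas of Tartar \cite{Tar} and Yamazaki \cite{Yam}.

\begin{proposition}\label{prop:local}
If $\|u_0\|_2+N_q(f_0)\le R$, then for every $T>0$,
\[
\int_0^T\|u\|_\infty\le C_{R,T},\qquad\sup_{t\le T}N_q(f(t))\le C_{R,T}\,N_q(f_0).
\]
In particular, $\rho$ and $j$ are bounded on $[0,T]\times\Omega$, and $F$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;L^4)$, in terms of $R$ and $T$ only.
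\end{proposition}

\begin{proof}
All time norms are taken on $(0,T)$, and all bounds depend only on $R$ and $T$. By \eqref{en}, $u$ is bounded in $L^\infty L^2\cap L^2H^1$.

For $k\in\{3,4\}$ and $L>0$, let $y(t):=\int_\Oo f(t)\min(|v|,L)^k$. Lemma \ref{lem:balance}, the bound \eqref{mass}, and \eqref{interp} applied to $f\mathbf 1_{|v|\le L}$ give
\[
y(t)\le\int_\Oo|v|^kf_0+C_{R,T}\int_0^t\|u\|_{k+3}\;y^{\frac{k+2}{k+3}} .
\]
The first term is finite because $q>7$. Letting $L\to\infty$, we see that a bound for $u$ in $L^1L^{k+3}$ yields a bound for $\int_\Oo|v|^kf(t)$.

For $k=3$, this shows that $\rho\in L^\infty L^2$ and $j\in L^\infty L^{3/2}$. Hence $S\in L^1L^{3/2}$. By \eqref{duhamel} and \eqref{semigroup}, whose exponent from $L^{3/2}$ to $L^7$ is $11/14<1$, we get $u\in L^1L^7$. The case $k=4$ now gives $\rho\in L^\infty L^{7/3}$ and $j\in L^\infty L^{7/4}$. Hence $F\in L^2L^{5/3}$.

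The exponents in \eqref{semigroup} from $L^2$ and from $L^{5/3}$ to $L^\infty$ are $3/4$ and $9/10$. The contributions of $u_0$ and $F$ to \eqref{duhamel} are therefore bounded in $L^1L^\infty$.

It remains to treat the convection term. If $|h|\le\mathbf 1_B$ for a measurable set $B$, then \eqref{semigroup} with $p=2$ and $p=4/3$ gives
\[
\int_0^\infty\|e^{-tA}\mathbb Ph\|_\infty\dd t\le C\int_0^\infty\min\big(t^{-3/4}|B|^{1/2},\,t^{-9/8}|B|^{3/4}\big)\dd t\le C|B|^{2/3}.
\]
By the layer cake decomposition, the left-hand side is at most $C\|h\|_{L^{3/2,1}}$ for a general $h$. The H\"older and Sobolev inequalities in Lorentz spaces give
\[
\|(u\cdot\nabla)u\|_{L^{3/2,1}}\le C\|u\|_{L^{6,2}}\|\nabla u\|_2\le C\|\nabla u\|_2^2 ,
\]
which is integrable in time. Thus $u\in L^1L^\infty$, and \eqref{Nq} completes the proof.
\end{proof}

\subsection{Lipschitz estimates}

Let $\eps_1$ be the constant of Appendix \ref{app:strong}.

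\begin{proposition}\label{prop:fluid}
Let $I$ be an interval, bounded or not, whose left endpoint $s$ is a good time. If
\[
\eta:=\|\nabla u(s)\|_2+\|F\|_{L^2(I;L^2)}\le\eps_1,
\]
then
\begin{align}
\|u\|_{L^\infty(I;H^1)}+\|u\|_{L^2(I;H^2)}&\le C\eta,\label{H2}\\
\|u\|_{L^1(I;W^{1,\infty})}&\le C\big(\eta+\|F\|_{L^1(I;L^4)}\big).\label{Lip}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{H2} is the result recalled in Appendix \ref{app:strong}. Since $\|(u\cdot\nabla)u\|_4\le C\|u\|_{H^2}^2$, it gives
\[
\|S\|_{L^1(I;L^4)}\le C\eta^2+\|F\|_{L^1(I;L^4)} .
\]
By \eqref{semigroup}, the norms of $e^{-tA}\mathbb P$ from $L^6$ and from $L^4$ to $W^{1,\infty}$ are at most $Ct^{-3/4}e^{-ct}$ and $Ct^{-7/8}e^{-ct}$. Both are integrable on $\R_+$, so \eqref{Lip} follows from \eqref{duhamel}.
\end{proof}

\begin{remark}\label{rem:restart}
By \eqref{basic}, for every $t\ge1$ there is a good time $s\in(t-1,t)$ with $\|\nabla u(s)\|_2^2\le\mathcal E(t-1)$. We can thus apply Proposition \ref{prop:fluid} on $[s,\infty)\supset[t,\infty)$ as soon as $\mathcal E(t-1)^{1/2}+\|F\|_{L^2(t-1,\infty;L^2)}\le\eps_1$.
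\end{remark}

\section{The relaxing regime}\label{sec:relax}

\subsection{Characterization and exponential decay}\label{sub:char}

We prove the equivalences in Theorem \ref{th:alt}. Clearly (ii) implies (i).

\medskip
\textbullet\ \ \emph{(i) implies (iii).} For large $t$, \eqref{mass} gives $\|\rho\|_{3/2}\le\Lambda^{1/3}\mathfrak m^{2/3}\le t/13$. In Lemma \ref{lem:decay} we then have $\kappa\ge12/t$ for large $t$, so $\mathcal E(t)=O(t^{-12})$. Also $\Lambda=O(t^3)$. Summing \eqref{basic} over dyadic intervals, we find
\[
\|F\|_{L^2(t,\infty;L^2)}=O(t^{-9/2}).
\]
By Remark \ref{rem:restart} and \eqref{H2}, $\|u\|_{L^2(t,\infty;L^\infty)}=O(t^{-9/2})$. Together with Proposition \ref{prop:local}, this shows that $b(t)=O(t^{-9/2})$ in Lemma \ref{lem:rest}. Using \eqref{jrough}, we obtain
\[
\int_t^{t+1}\|F\|_\infty\le\int_t^{t+1}\big(\|j\|_\infty+\Lambda\|u\|_\infty\big)=O(t^{-3/2}).
\]
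This is summable over integer $t$, so \eqref{Lip} gives (iii).

\medskip
\textbullet\ \ \emph{(iii) implies (ii).} Fix $T$ such that $\int_T^\infty\|\nabla u\|_\infty\le\delta$, and let $w$ be the field of Lemma \ref{lem:frame} on $[T,\infty)$. By Proposition \ref{prop:local}, $\rho$ is bounded on $[0,T]\times\Omega$ and $f(T)\le KH_1$ for some $K$. Proposition \ref{prop:key} then bounds $\rho$ for $t\geq T$.

\medskip
For a relaxing solution we keep this choice of $T$ and $w$. Proposition \ref{prop:key} also provides a constant $C_0$, depending on the solution, such that for $t\ge T$
\begin{equation}\label{cold}
f\le C_0H_{e^{-t}}(v-w),\qquad\|j-\rho w\|_\infty\le C_0e^{-t},\qquad\int_\Oo f|v-w|^2\le C_0e^{-2t}.
\end{equation}
By Lemma \ref{lem:decay}, $\E$ decays exponentially. The continuity equation $\partial_t\rho+\dv j=0$ in $\Omega$ and \eqref{basic} give
\begin{equation}\label{Hm1}
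\|\rho(t')-\rho(t)\|_{H^{-1}}\le\int_t^{t'}(2\Lambda\E)^{1/2},\qquad 0\le t\le t' .
\end{equation}
Hence $\rho(t)$ has a limit $\rho^\infty$ in $H^{-1}$. This limit is bounded, and the convergence also holds weakly-$*$ in $L^\infty$. The next lemma proves \eqref{decay}, with no loss in the rate.

\begin{lemma}\label{lem:transfer}
If a relaxing solution satisfies $\E(t)=O(e^{-2\alpha t})$ for some $\alpha\in(0,1)$, then
\[
\|u\|_{L^\infty(t,\infty;H^1)}+\|u\|_{L^2(t,\infty;H^2)}+\|u\|_{L^1(t,\infty;W^{1,\infty})}+\|w(t)\|_{W^{1,\infty}}+\|\rho(t)-\rho^\infty\|_{H^{-1}}=O(e^{-\alpha t}).
\]
\end{lemma}

\begin{proof}
The first two terms are bounded by \eqref{basic}, Remark \ref{rem:restart} and \eqref{H2}. The last one is bounded by \eqref{Hm1}. In particular $\int_t^{t+1}\|u\|_\infty=O(e^{-\alpha t})$. Since $\alpha<1$, \eqref{wbound} gives $\|w(t)\|_\infty=O(e^{-\alpha t})$.

Writing $F=(j-\rho w)+\rho(w-u)$ and using \eqref{cold}, we get $\|F\|_{L^1(t,\infty;L^\infty)}=O(e^{-\alpha t})$. Now \eqref{Lip} bounds the third term, and \eqref{wbound} bounds $\nabla w$.
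\end{proof}

\subsection{The bootstrap}

\begin{proposition}\label{prop:boot}
For every $K\ge1$ there are $\eps_K,c_K>0$ with the following property. Let $s\le T$, where $T$ is a good time, and let $\theta\in(0,1]$. Assume that
\[
f(s)\le KH_\theta,\qquad\int_s^T\|\nabla u\|_\infty\le\frac\delta2,\qquad\E(T)+\|\nabla u(T)\|_2^2\le\eps_K .
\]
Then the solution relaxes. Moreover, $\Lambda(t)\le CK$ for $t\ge s$, and $\E(t)\le\E(T)e^{-c_K(t-T)}$ for $t\ge T$.
\end{proposition}

\begin{proof}
We take $\eps_K\le\eps_1^2/4$. Let $T^\star$ be the supremum of the times $t\ge T$ such that
\begin{equation}\label{boot}
\|F\|_{L^2(T,t;L^2)}\le\frac{\eps_1}2\qquad\text{and}\qquad\int_s^t\|\nabla u\|_\infty\le\delta .
\end{equation}
On $[s,T^\star)$, Lemma \ref{lem:frame} gives $\|w\|_\infty\le\delta\operatorname{diam}(\Omega)$. Hence \eqref{moments} gives $\Lambda+\|j\|_\infty\le CK$. By Lemma \ref{lem:decay},
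\[
\mathcal E(t)\le\E(T)e^{-c_K(t-T)}\qquad\text{for }T\le t<T^\star .
\]
We also have
\[
\|F\|_4\le\|j\|_\infty^{1/2}\|j\|_2^{1/2}+\Lambda\|u\|_4\le C_K\big(\E^{1/4}+\D^{1/2}\big).
\]
Using \eqref{basic} on intervals of length one, we deduce
\[
\|F\|_{L^2(T,T^\star;L^2)}+\|F\|_{L^1(T,T^\star;L^4)}\le C_K\eps_K^{1/4}.
\]
By \eqref{Lip}, $\int_T^{T^\star}\|\nabla u\|_\infty\le C_K\eps_K^{1/4}$. Here $C_K$ does not depend on $\eps_K$. For $\eps_K$ small enough, both inequalities in \eqref{boot} are therefore strict at $T^\star$.

Suppose that $T^\star<\infty$. Since $F\in L^2_{\rm loc}(\R_+;L^4)$, the first inequality persists slightly beyond $T^\star$. By \eqref{Lip}, $\|\nabla u\|_\infty$ is then integrable beyond $T^\star$, so the second inequality persists as well. This contradicts the definition of $T^\star$. Thus $T^\star=\infty$, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:data}, (a) and (b)]
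Part (a) is Proposition \ref{prop:boot} with $s=T=0$.

For (b), we wait until the fluid has become small, as is done in \cite{DS} in dimension two. Let $\eps$ be the value of $\eps_K$ for $K=1$, and assume $N_q(f_0)\le1$. Then $\int_0^\infty\|\nabla u\|_2^2\le\E(0)\le C_R$. Hence there is a good time $T$, bounded in terms of $R$, such that
\[
\frac12\|u(T)\|_2^2+\|\nabla u(T)\|_2^2\le\frac\eps2 .
\]
By Proposition \ref{prop:local}, $N_q(f(T))\le C_RN_q(f_0)$. If $N_q(f_0)$ is small enough in terms of $R$, then $f(T)\le H_1$ and $\int_\Oo|v|^2f(T)\le\eps$. Proposition \ref{prop:boot} applies with $s=T$.
\end{proof}

\subsection{Openness}

\begin{proof}[Proof of Theorem \ref{th:data}, (c)]
We argue by contradiction, so we may extract subsequences freely. By Lemma \ref{lem:transfer} we can fix $s\ge1$ such that $u\in L^2(s-1,\infty;H^2)$ and
\[
\sup_{t\ge s-1}\|\nabla u(t)\|_2\le\frac{\eps_1}4,\qquad\int_s^\infty\|\nabla u\|_\infty\le\frac\delta4 .
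\]
By Proposition \ref{prop:local}, $f^n(s)\le KH_1$ with $K\geq1$ independent of $n$. Let $T>s+1$; it will be chosen at the end in terms of $K$ and $u$ only.

\medskip
\textbullet\ \ \emph{Convergence in $H^1$.} The forces $F^n$ are bounded in $L^\infty L^2\cap L^2L^4$ on $(0,T+1)$. Passing to the limit in \eqref{NS} shows that $\mathbb PF^n\rightharpoonup\mathbb PF$ in $L^2L^2$. Choose $a\in(s-1,s-\frac12)$ and $a'\in(T,T+1)$ such that $a$ is good for every $n$ and $u^n\to u$ in $L^2$ at both times. The strong solution $u$ satisfies \eqref{enfl} with equality on $[a,a']$. Hence \eqref{enfl} for $u^n$ gives
\[
\limsup_n\int_a^{a'}\|\nabla u^n\|_2^2\le\int_a^{a'}\|\nabla u\|_2^2 .
\]
Thus $u^n\to u$ in $L^2(a,a';H^1)$. We may assume that $u^n(\tau)\to u(\tau)$ in $H^1$ for almost every $\tau\in(a,a')$.

\medskip
\textbullet\ \ \emph{Convergence in $W^{1,\infty}$.} We cover $[s-\frac12,T]$ by finitely many intervals. Each starts at a time of convergence in $H^1$ that is good for every $n$, and is so short that $\|F^n\|_{L^2L^2}\le\eps_1/2$ on it. By \eqref{H2}, $u^n$ is bounded in $L^2(s-\frac12,T;H^2)$ for large $n$. So $S^n-S$ is bounded in $L^1(s-\frac12,T;L^4)$.

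For $0<r<\frac12$, apply \eqref{duhamel} to $u^n-u$ between $t-r$ and $t$, and integrate over $t\in(s,T)$. This gives
\[
\|u^n-u\|_{L^1(s,T;W^{1,\infty})}\le Cr^{-5/4}\|u^n-u\|_{L^1(0,T;L^2)}+C'r^{1/8},
\]
with $C'$ independent of $n$ and $r$. Hence $u^n\to u$ in $L^1(s,T;W^{1,\infty})$. In particular, $\int_s^T\|\nabla u^n\|_\infty\le\delta/2$ for large $n$.

\medskip
\textbullet\ \ \emph{Conclusion.} Pick $\tau\in(T-1,T)$, good for every $n$, at which $u^n\to u$ in $H^1$. By \eqref{moments} and \eqref{wbound},
\[
\limsup_n\big(\E^n(\tau)+\|\nabla u^n(\tau)\|_2^2\big)\le C\|u(\tau)\|_{H^1}^2+CKe^{2(s-\tau)}+CK\Big(\int_s^\tau e^{t-\tau}\|u\|_\infty\dd t\Big)^2 .
\]
The right-hand side tends to $0$ as $\tau\to\infty$, so it is smaller than $\eps_K$ if $T$ is large enough. Proposition \ref{prop:boot} then shows that $(u^n,f^n)$ relaxes for large $n$, a contradiction.
\end{proof}

\section{Further description of the asymptotic distribution}\label{sec:scat}

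We complete the proof of Theorem \ref{th:alt}. As in \cite{HMM,EHM} we use asymptotic characteristics, but we now follow the rescaled velocity as well as the position. For $t\geq T$, set
\[
g(t,x,\xi):=e^{-3t}f\big(t,x,w(t,x)+e^{-t}\xi\big).
\]
By \eqref{cold}, $0\le g\le C_0H_1(\xi)$. It is therefore enough to show that $g(t)$ converges in $L^1(B)$ for each compact set $B\subset\Oo$. Indeed, domination then gives \eqref{scat}, and integration in $\xi$ gives the strong convergence of $\rho(t)$.

Consider the characteristics $\dot X=V$, $\dot V=u(t,X)-V$ in $\R^3\times\R^3$, with no reflection. Put
\[
\Xi(t):=e^t\big(V(t)-w(t,X(t))\big).
\]
By \eqref{relative}, $\dot\Xi=-(\Xi\cdot\nabla)w(t,X)$ along almost every characteristic. By continuity, every characteristic then satisfies
\begin{equation}\label{char}
\dot X=w(t,X)+e^{-t}\Xi,\qquad|\dot\Xi|\le\|\nabla w\|_\infty|\Xi| .
\end{equation}
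In particular, $|\Xi|$ varies by a factor of at most $2$ on $[T,\infty)$.

\begin{lemma}\label{lem:inj}
Two characteristics for which $(X,\Xi)$ has the same limit as $t\to\infty$ coincide.
\end{lemma}

\begin{proof}
We denote differences between the two characteristics by a tilde. Integrate the first equation in \eqref{char} from infinity. Since $\int_T^\infty\|\nabla w\|_\infty\le2/5$, we obtain
\[
\sup_{\tau\ge t}|\tilde X(\tau)|\le\frac53e^{-t}\sup_{\tau\ge t}|\tilde\Xi(\tau)|=o(e^{-t}).
\]
Hence $|\tilde V|\le\|\nabla w\|_\infty|\tilde X|+e^{-t}|\tilde\Xi|=o(e^{-t})$ as well.

On the other hand, $y:=|\tilde X+\tilde V|+|\tilde V|$ satisfies $y'\ge-(1+2\|\nabla u\|_\infty)y$. Therefore $y(t)\ge e^{T-t-2\delta}y(T)$, which forces $y(T)=0$.
\end{proof}

Fix a compact set $B\subset\Oo$. If $(X,\Xi)(t)=(x,\xi)\in B$, then \eqref{char} and \eqref{decay} give, with $\lambda<1$,
\begin{equation}\label{tail}
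|(X,\Xi)(\tau)-(x,\xi)|\le C_Be^{-\lambda\tau},\qquad T\le\tau\le t .
\end{equation}
We can thus choose $T'\ge T$ such that, for every $t\ge T'$, these characteristics stay in a compact subset of $\Omega$ during $[T',t]$. Define $\Psi_t(x,\xi):=(X,\Xi)(T')$.

The vector field of the Vlasov equation is Lipschitz, with a constant that is integrable in time. So $e^{-3t}f$ is constant along almost every characteristic, as long as it stays in $\Omega$. Hence
\[
g(t)=g(T')\circ\Psi_t\quad\text{almost everywhere in }B .
\]
The map $\Psi_t$ preserves the Lebesgue measure, being the composition of three maps with Jacobians $e^{-3t}$, $e^{3(t-T')}$ and $e^{3T'}$.

Fix $(x,\xi)\in B$. By \eqref{tail}, the points $\Psi_t(x,\xi)$ are bounded. Each of their limit points as $t\to\infty$ starts a characteristic along which $(X,\Xi)\to(x,\xi)$, again by \eqref{tail}. By Lemma \ref{lem:inj} there is only one such limit point. So $\Psi_t$ converges pointwise on $B$.

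Finally, for a continuous compactly supported function $\varphi$ on $\Oo$,
\[
\|g(t)-g(t')\|_{L^1(B)}\le2\|g(T')-\varphi\|_{L^1(\Oo)}+\|\varphi\circ\Psi_t-\varphi\circ\Psi_{t'}\|_{L^1(B)} .
\]
The last term tends to $0$ as $t,t'\to\infty$, and the first one can be made arbitrarily small. Thus $g(t)$ is a Cauchy family in $L^1(B)$, and Theorem \ref{th:alt} is proved.

\section{The exact rate of decay}\label{sec:rate}

\subsection{The linearized operator}

Let $\bar\rho\ge0$ be bounded, and set
\[
\mathcal H:=\Ld\times L^2(\bar\rho\dd x;\R^3),\qquad\mathcal V:=\Hd\times L^2(\bar\rho\dd x;\R^3).
\]
The quadratic form
\[
\mathfrak a(\phi,\psi):=\|\nabla\phi\|_2^2+\int_\Omega\bar\rho\,|\psi-\phi|^2
\]
is equivalent to the squared norm of $\mathcal V$. It defines a positive self-adjoint operator on $\mathcal H$, namely
\[
L(\phi,\psi)=\big(A\phi-\mathbb P(\bar\rho(\psi-\phi)),\ \psi-\phi\big).
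\]
For $0<\nu<1$ we also define, on $\Hd$,
\[
Q_{\nu,\bar\rho}(\phi):=\|\nabla\phi\|_2^2-\nu\int_\Omega\Big(1+\frac{\bar\rho}{1-\nu}\Big)|\phi|^2 .
\]
Its index is the largest dimension of a subspace on which it is negative definite.

\begin{lemma}\label{lem:spec}
The spectrum of $L$ below $1$ is $\Sp(\bar\rho)$. The eigenvectors are the pairs $(\phi,\phi/(1-\mu))$, where $\phi$ solves \eqref{eig}. The number of eigenvalues smaller than $\nu$, counted with multiplicity, is the index of $Q_{\nu,\bar\rho}$. This index is finite, and it is positive for $\nu$ close to $1$ if $\bar\rho\ne0$.

Moreover, a weak solution satisfies $\D(t)\ge2\nu\E(t)$ whenever $Q_{\nu,\rho(t)}\ge0$.
\end{lemma}

\begin{proof}
For $a,b\in\R^3$,
\[
|b-a|^2-\nu|b|^2=(1-\nu)\Big|b-\frac a{1-\nu}\Big|^2-\frac\nu{1-\nu}|a|^2 .
\]
With $(a,b)=(u,v)$, this gives $\D-2\nu\E\ge Q_{\nu,\rho(t)}(u)$, which is the last assertion.

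With $(a,b)=(\phi,\psi)$, it shows that $Q_{\nu,\bar\rho}(\phi)$ is the minimum over $\psi$ of $\mathfrak a(\phi,\psi)-\nu\|(\phi,\psi)\|_{\mathcal H}^2$, attained at $\psi=\phi/(1-\nu)$. The two forms therefore have the same index. By the min-max principle, this index is the dimension of the spectral subspace of $L$ for $(-\infty,\nu)$. It is finite because $\Hd$ embeds compactly in $L^2$.

If $\bar\rho\ne0$, choose $\phi$ with $\int\bar\rho|\phi|^2>0$. Then $Q_{\nu,\bar\rho}(\phi)<0$ for $\nu$ close to $1$. Finally, the equation $L(\phi,\psi)=\mu(\phi,\psi)$ amounts to $\psi=\phi/(1-\mu)$ together with \eqref{eig}.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

We take $\bar\rho=\rho^\infty$ and define
\[
\mu:=\sup\{\alpha\in(0,1):\ \E(t)=O(e^{-2\alpha t})\}\in(0,1].
\]
By \eqref{interp} and \eqref{mass}, $\|\rho(t)\|_{5/3}^{5/3}=O(e^{2t}\E(t))$. Since $\rho^\infty\ne0$, the quantity $e^{2t}\E(t)$ stays bounded below by a positive constant for large $t$. This proves the theorem when $\mu=1$.

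Assume now that $\mu<1$. Choose $\alpha\in(\mu/2,\mu)$, set $\gamma:=\min(2\alpha,1)$, and choose $\sigma\in(\mu,\gamma)$. We do this in such a way that $[\alpha,\sigma]$ contains no point of $\Sp(\rho^\infty)$ other than possibly $\mu$.

By \eqref{NS} and \eqref{weq}, the pair $z:=(u,w)$ solves $z'+Lz=r$ for large $t$, where
\[
r:=\Big(\mathbb P\big[(j-\rho w)+(\rho-\rho^\infty)(w-u)-(u\cdot\nabla)u\big],\ -(w\cdot\nabla)w\Big).
\]
For $\phi\in\Hd$ we have
\[
\Big|\int_\Omega(\rho-\rho^\infty)(w-u)\cdot\phi\Big|\le C\|\rho-\rho^\infty\|_{H^{-1}}\big(\|w\|_{W^{1,\infty}}+\|u\|_{H^2}\big)\|\phi\|_{H^1}.
\]
We also have $\|(u\cdot\nabla)u\|_{H^{-1}}\le C\|u\|_{H^1}^2$. Hence \eqref{cold} and Lemma \ref{lem:transfer} give
\[
\|r\|_{L^2(t,t+1;\mathcal V')}=O(e^{-\gamma t}),\qquad\|z(t)\|_{\mathcal H}=O(e^{-\alpha t}).
\]

Let $e_1,\dots,e_m$ be an orthonormal basis of eigenvectors for the eigenvalues $\mu_k\le\sigma$ of $L$. Each coefficient $a_k:=(z,e_k)_{\mathcal H}$ solves $a_k'+\mu_ka_k=\langle r,e_k\rangle$. Therefore
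\[
a_k(t)=c_ke^{-\mu_kt}+O(e^{-\gamma t})
\]
for some constant $c_k$. If $\mu_k<\alpha$, the bound on $z$ forces $c_k=0$.

The remainder $z^\perp:=z-\sum_ka_ke_k$ satisfies $\mathfrak a(z^\perp)\ge\sigma'\|z^\perp\|_{\mathcal H}^2$ for some $\sigma'>\sigma$. Testing the equation with $z^\perp$ and using Young's inequality, we find a constant $C'$ such that
\[
\frac{\mathrm d}{\mathrm dt}\|z^\perp\|_{\mathcal H}^2+2\sigma\|z^\perp\|_{\mathcal H}^2\le C'\|r\|_{\mathcal V'}^2 .
\]
Since $\sigma<\gamma$, this gives $\|z^\perp\|_{\mathcal H}=O(e^{-\sigma t})$.

We have obtained the expansion of $u$ in \eqref{expansion}, with a solution $\phi$ of \eqref{eig} that might still be zero. The expansion of $w$ follows from
\[
w(t)=\int_T^te^{\tau-t}\big(u-(w\cdot\nabla)w\big)\dd\tau .
\]
By \eqref{cold},
\[
(2\E)^{1/2}=\Big(\|u\|_2^2+\int_\Omega\rho|w|^2\Big)^{1/2}+O(e^{-t}).
\]
If $\phi$ were zero, we would have $\E=O(e^{-2\sigma t})$, contradicting the definition of $\mu$. Hence $\phi\ne0$ and $\mu\in\Sp(\rho^\infty)$. The last display and the weak-$*$ convergence of $\rho(t)$ give the limit of $e^{2\mu t}\E(t)$. \qed

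\subsection{Proof of Proposition \ref{prop:attained}}

In this proof, constants may depend on $\bar\rho$, $\bar u$ and $h$, but not on $\eps$. We have $f_0\le KH_\eps$ for a fixed $K$, and $\E(0)+\|\nabla u_0\|_2^2\le C\eps^2$. For small $\eps$, Theorem \ref{th:data}(a) shows that the solution relaxes. Together with \eqref{Hm1}, it gives
\begin{equation}\label{close}
\Lambda(t)\le C,\qquad\|\rho(t)-\bar\rho\|_{H^{-1}}\le C\eps\qquad\text{for all }t\ge0 .
\end{equation}
The same bounds hold for $\rho^\infty$. It is enough to prove that $\mu\to\bar\mu$ along a subsequence of any sequence $\eps\to0$.

\medskip
\textbullet\ \ \emph{Stability of the spectrum.} By \eqref{close} and Rellich's theorem, $Q_{\nu,\rho(t)}$ and $Q_{\nu,\rho^\infty}$ converge to $Q_{\nu,\bar\rho}$ uniformly on the unit ball of $\Hd$, and uniformly in $t$. For $\nu\notin\Sp(\bar\rho)$, the form $Q_{\nu,\bar\rho}$ is a nondegenerate compact perturbation of $\|\nabla\phi\|_2^2$. Its index is therefore stable under such perturbations.

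For each $\nu<\bar\mu$ and small $\eps$, we thus have $Q_{\nu,\rho(t)}\ge0$ for all $t$. Lemmas \ref{lem:spec} and \ref{lem:decay} give
\begin{equation}\label{upper}
\E(t)\le C\eps^2e^{-2\nu t}.
\end{equation}
Hence $\liminf\mu\ge\bar\mu$.

Let $m$ be the multiplicity of $\bar\mu$. By stability of the index, the $m$ lowest eigenvalues associated with $\rho^\infty$ tend to $\bar\mu$. Take corresponding orthonormal eigenvectors. Their first components are bounded in $W^{2,6}$, by regularity for the Stokes problem. Along a subsequence they converge in $C^1(\overline\Omega)$, and the limits form a basis of the solutions of \eqref{eig} for $(\bar\rho,\bar\mu)$. By the assumption on $\bar u$, one of these eigenpairs, which we call $(\mu_\eps,\phi_\eps)$, satisfies
\[
\mu_\eps\to\bar\mu,\qquad\|\phi_\eps\|_{W^{1,\infty}}\le C,\qquad\Big|\int_\Omega\bar u\cdot\phi_\eps\Big|\ge c>0 .
\]

\textbullet\ \ \emph{A lower bound for the energy.} Set
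\[
\ell(t):=\int_\Omega\Big(u+\frac j{1-\mu_\eps}\Big)\cdot\phi_\eps .
\]
We test \eqref{NS} with $\phi_\eps$ and \eqref{Vl} with $v\cdot\phi_\eps(x)$. There is no boundary term, since $\phi_\eps$ vanishes on the wall. Using \eqref{eig}, we obtain
\[
\ell'+\mu_\eps\ell=\frac{\mu_\eps}{1-\mu_\eps}\int_\Omega(\rho-\rho^\infty)\,u\cdot\phi_\eps+\int_\Omega u\otimes u:\nabla\phi_\eps+\frac1{1-\mu_\eps}\int_\Oo f\,v\otimes v:\nabla\phi_\eps .
\]
The right-hand side is bounded by $C\big(\|\rho-\rho^\infty\|_{H^{-1}}\|\nabla u\|_2+\E\big)$. Take $\nu=3\bar\mu/4$ in \eqref{upper}. By \eqref{Hm1} and \eqref{basic}, the integral of this bound over $[t,t+1]$ is at most $C\eps^2e^{-3\bar\mu t/2}$. Since $\mu_\eps\to\bar\mu$, it follows that
\[
|e^{\mu_\eps t}\ell(t)-\ell(0)|\le C\eps^2\qquad\text{for all }t\ge0 .
\]
As $h$ is even, $j(0)=0$, so $|\ell(0)|\ge c\eps$. Also $|\ell|\le C\E^{1/2}$. For small $\eps$ we conclude that $\E(t)\ge c'\eps^2e^{-2\mu_\eps t}$ with $c'>0$. Hence $\mu\le\mu_\eps$, and $\mu\to\bar\mu$. \qed

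\appendix
\section{Appendix}

\subsection{Traces and renormalization}\label{app:trace}

We use the following result of Mischler \cite{Mi}. Let $u\in L^2(s,t;H^1(\Omega))$. Let $h\in L^\infty((s,t)\times\Oo)$ be such that the distribution $\T h$ belongs to $L^1_{\rm loc}([s,t]\times\overline\Oo)$. Then $h\in C([s,t];L^1_{\rm loc}(\overline\Oo))$. Moreover, $h$ has a unique bounded trace $\gamma h$ on $(s,t)\times\partial\Omega\times\R^3$ such that
\begin{equation}\label{green}
\Big[\int_\Oo h\psi\Big]_s^t=\int_s^t\!\!\int_\Oo\big(\psi\,(\T h-3h)+h\,\T\psi\big)-\int_s^t\!\!\int_{\partial\Omega\times\R^3}\gamma h\,\psi\,v\cdot n
\end{equation}
for every Lipschitz function $\psi$ with bounded support in $v$.

For $\beta\in C^1(\R)$, one has $\T\beta(h)=\beta'(h)\T h$ and $\gamma\beta(h)=\beta(\gamma h)$. By approximation, this extends to $\beta(r)=r_+$, with $\beta'=\mathbf 1_{r>0}$.

\subsection{The Stokes semigroup}

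There is $c=c(\Omega)>0$ such that, for $1<p<\infty$, $p\le r\le\infty$, $k\in\{0,1\}$ and $t>0$,
\begin{equation}\label{semigroup}
\|e^{-tA}\mathbb Ph\|_{W^{k,r}}\le C_{p,r}\,t^{-\frac k2-\frac32(\frac1p-\frac1r)}e^{-ct}\|h\|_p .
\end{equation}
These classical estimates follow from the analyticity of the semigroup in $L^p$ \cite{Giga}, regularity for the Stokes problem, and the Gagliardo-Nirenberg inequalities.

\subsection{Small strong solutions of the forced Navier-Stokes equations}\label{app:strong}

There are $\eps_1\in(0,1]$ and $C>0$, depending only on $\Omega$, with the following property. Let $u$ be a Leray solution with force $F$ on an interval $I$, satisfying the energy inequality from the left endpoint $s$ of $I$. Assume that $u(s)\in\Hd$ and
\[
\eta:=\|\nabla u(s)\|_2+\|F\|_{L^2(I;L^2)}\le\eps_1 .
\]
Then $u$ is the unique strong solution on $I$, and $\|u\|_{L^\infty(I;H^1)}+\|u\|_{L^2(I;H^2)}\le C\eta$. A proof is given in the last part of the appendix of \cite{EHM}.

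\end{document}
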